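# Higher-derivative F-terms from singular superpotentials for any number of colors and flavors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum all tree diagrams of the singular effective superpotential of $N=1$ supersymmetric $\mathrm{Sp}(n_c)$ QCD. For every number of colors and flavors, the sum is independent of the regulator and gives a Beasley–Witten F-term, which we find in closed form together with its coefficient. We then classify such F-terms for both $\mathrm{Sp}(n_c)$ and $\mathrm{SU}(n_c)$, up to and including the degree at which one instanton contributes. It follows that $\mathrm{SU}(n_c)$ superQCD has a unique flavor-invariant F-term of this degree, which extends over the baryonic branches and whose non-zero coefficient is fixed by the mesonic superpotential. We also give an application in three dimensions.

## 1. Introduction and summary

When superQCD has too many flavors for instantons to generate a superpotential, they can still generate chiral interactions of the form
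$$
\int d^4x\,d^2\theta\;\omega_{\bar s_1\cdots\bar s_q\bar t_1\cdots\bar t_q}(\phi,\bar\phi)\,(\bar D\bar\phi^{\bar s_1}\!\cdot\bar D\bar\phi^{\bar t_1})\cdots(\bar D\bar\phi^{\bar s_q}\!\cdot\bar D\bar\phi^{\bar t_q}),\tag{1.1}
$$
where the $\phi^s$ are coordinates on the moduli space. We call $q$ the degree. Beasley and Witten [1] found these terms for $\mathrm{SU}(2)$, where flavor symmetry fixes their form, and expected analogs for any number of colors.

Argyres and Edalati [2] proposed that the same terms arise at tree level from the singular superpotential [3, 4]
$$
W=-n\left(\frac{\mathrm{Pf}\,M}{\Lambda^{b_0}}\right)^{1/n}.\tag{1.2}
$$
They verified this, up to normalization, for $\mathrm{SU}(2)$ with three and four flavors. For five or more flavors they left two questions open: whether the diagrams they had identified cancel, and whether diagrams with mixed chiral and anti-chiral internal vertices contribute. In [5] they extended the diagrammatic analysis to $\mathrm{Sp}(n_c)$, up to a numerical factor, at vacua where the skew eigenvalues of $M$ are equal.

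Less is known for $\mathrm{SU}(n_c)$. The F-terms have been written as integrals over instanton moduli [6, 7]. In [6] these were evaluated for $\mathrm{SU}(2)$, and their analogs for $\mathrm{Sp}(n_c)$ with $n_f=n_c+1$. The superpotential method is hampered by the baryon dependence of $W$, which is complicated already for $n_f=n_c+2$ [8].

In this paper we treat all colors and flavors. We use the following notation.

| | $b_0$ | $p$ | locus $\Sigma$ of unbroken gauge symmetry |
|---|---|---|---|
| $\mathrm{Sp}(n_c)$, $2n_f$ quarks | $3n_c+3-n_f$ | $n_f-n_c$ | $\operatorname{rank}M\le 2n_c-2$ |
| $\mathrm{SU}(n_c)$, $n_f$ flavors | $3n_c-n_f$ | $n_f-n_c+1$ | $B=\tilde B=0$, $\operatorname{rank}M\le n_c-2$ |

We assume $p\ge1$ and put $n=p-1$. Let $E$ be the vector space of unconstrained mesons and baryons, with coordinates $\Phi^I$. Let $\mathcal M\subset E$ be the classical moduli space with $\Sigma$ removed. The Kähler potential $K$ may be any smooth function near $\mathcal M$ that defines a positive metric. We set
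$$
J_I=-\tfrac14\bar D^2\,\frac{\partial K}{\partial\Phi^I}\Big|_{\mathcal M}.\tag{1.3}
$$

We obtain three results.

**(A)** For $\mathrm{Sp}(n_c)$, the sum of all tree diagrams has a finite limit, independent of the regulator, at every order in the light fields and their derivatives. The leading correction to the sigma model is
$$
\delta S=\int d^4x\,d^2\theta\;\Lambda^{b_0}\,\frac{\mathrm{Pf}\,J'}{\mathrm{Pf}\,A}+\text{h.c.}\tag{1.4}
$$
Here $A$ is the upper left $2n_c\times2n_c$ block of $M$, and $J'$ is the complementary $2p\times 2p$ block of $J$. This is the one-instanton superpotential of the theory with $n_c$ light flavors [9, 4], with the mass matrix of the other flavors replaced by $J'$. It answers both questions of [2].

**(B)** For both gauge groups, every F-term (1.1) on $\mathcal M$ of degree $0<q<p$ is trivial in the sense of [1]. In degree $p$, the F-terms modulo trivial ones form a free module of rank one over the holomorphic functions on $\Sigma$. In particular there is exactly one flavor-invariant F-term of degree $p$, up to scale.

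**(C)** For $\mathrm{SU}(n_c)$, exactly one multiple of this F-term agrees at $B=\tilde B=0$ with the result of the singular mesonic superpotential. That multiple is non-zero.

Result (B) uses no dynamical input. In (A) and (C), as in [2], we take the effective superpotential as given, and we do not perform an independent instanton calculation. For $\mathrm{SU}(n_c>2)$ we prove that a global representative exists and give its class explicitly on dense open sets, but we do not have a single closed formula valid everywhere.

Several of our tools come from earlier work. The Legendre transform in section 2 is a partial version of "integrating in" [10]. The link between (1.1) and polyvector fields is in [1]. Eager [11] developed it for moduli spaces that are cones over smooth varieties, and noted a connection with projective duality. The use of codimension in section 4 follows Schlessinger's argument for rigidity of quotient singularities [12]. Related vanishing theorems for cones over Grassmannians are in [13].

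### 1.1 Outline of the paper

In section 2 we replace (1.2) by an equivalent regular superpotential with one auxiliary matrix field. In section 3 we use it to sum the tree diagrams and obtain (A). Section 4 derives (B) from the geometry of the quark configurations that do not completely break the gauge group. Section 5 combines the two arguments to obtain (C). In section 6 we show that in three dimensions the same operator represents the monopole operator on the Higgs branch.

## 2. A regular form of the singular superpotential

Consider $\mathrm{Sp}(n_c)$ with $n\ge1$. We normalize the Pfaffian by $\mathrm{Pf}(\mathbb 1\otimes i\sigma_2)=1$. Near any point of $\mathcal M$, after relabeling flavors, we can write
$$
M=\begin{pmatrix}A&R\\-R^T&C\end{pmatrix},\qquad X:=C+R^TA^{-1}R,\qquad \mathrm{Pf}\,M=\mathrm{Pf}\,A\;\mathrm{Pf}\,X,\tag{2.1}
$$
with $A$ invertible. The moduli space is $X=0$, and $(A,R)$ are coordinates on it.

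Introduce an antisymmetric $2p\times2p$ chiral field $Y$ with no kinetic term, and write $\langle Y,X\rangle=\frac12Y_{uv}X^{uv}$. We claim that (1.2) is equivalent to
$$
W'=P(A,Y)-\langle Y,X\rangle,\qquad P(A,Y):=\Lambda^{b_0}\,\frac{\mathrm{Pf}\,Y}{\mathrm{Pf}\,A}.\tag{2.2}
$$

For invertible $Y$, the $Y$ equation of motion is
$$
X=\frac{\partial P}{\partial Y}=-P\,Y^{-1}.\tag{2.3}
$$
Its Pfaffian is $\mathrm{Pf}\,X=P^p/\mathrm{Pf}\,Y$, so $P^n=\mathrm{Pf}\,M/\Lambda^{b_0}$. By homogeneity $\langle Y,X\rangle=pP$. Hence $W'=-nP$, which is (1.2).

Conversely, given an invertible $X$ and a choice of the $n$th root $P$, the matrix $Y=-PX^{-1}$ solves (2.3). Thus the solutions $Y$ correspond one-to-one to the branches of $W$, and on each branch $Y$ is a holomorphic function of $M$.

Unlike $W$, the superpotential $W'$ is regular at $X=Y=0$. Its mass matrix in the variables $(X,Y)$ is
$$
\begin{pmatrix}0&-1\\-1&\partial_Y^2P\end{pmatrix},\tag{2.4}
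$$
which has determinant $\pm1$ for every $Y$.

Formula (2.2) also covers $n=0$. There $Y$ is a Lagrange multiplier imposing the deformed constraint $\mathrm{Pf}\,M=\Lambda^{b_0}$.

## 3. Higher-derivative F-terms in Sp($n_c$) superQCD

We now derive (1.4). We use the convention $\int d^4\theta=\int d^2\theta\,(-\frac14\bar D^2)$.

### 3.1 The sum of all tree diagrams

As in [2], we regulate $W$ by adding $\frac12\varepsilon_{ij}M^{ij}$. We require only that the lower right block $\varepsilon'$ of $\varepsilon$ be invertible.

The tree-level effective action $\Gamma_\varepsilon[A,R]$ is the stationary value of the action with respect to the massive field $C$. Its Taylor coefficients about constant $A$ and $R=0$ are the sums of all connected tree diagrams with massive internal lines.

Two changes leave this stationary value unchanged. The first is the shift from $C$ to $X$. The second is the replacement of $W$ by $W'$, since $Y$ is eliminated by the algebraic equation (2.3). So we may compute $\Gamma_\varepsilon$ by solving
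$$
X=\frac{\partial P}{\partial Y},\qquad Y=\varepsilon'-\tfrac14\bar D^2\frac{\partial K}{\partial X},\tag{3.1}
$$
together with the conjugate equations. The constant solution has $Y=\varepsilon'$, which is invertible, so the equivalence of section 2 applies. The regulated vacuum of [2] is a special case.

Now expand the theory with superpotential $W'$ around this solution. Its vertices are smooth in $\varepsilon$ at $\varepsilon=0$. By (2.4), so is each term in the momentum expansion of its propagators. Only finitely many tree diagrams have a given set of external legs. Therefore every coefficient of $\Gamma_\varepsilon$ has a limit as $\varepsilon\to0$, and this limit does not depend on how $\varepsilon$ approaches zero. The negative and fractional powers of the regulator in the Feynman rules of [2, 5] are produced by eliminating $Y$.

Next solve (3.1) in powers of $\Lambda^{b_0}$ and $\bar\Lambda^{b_0}$, holding $K$ fixed. At zeroth order,
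$$
X=0,\qquad Y=\varepsilon'+J'.
$$
The first-order change in a stationary value is the perturbation evaluated on the unperturbed solution. Hence
$$
\Gamma_\varepsilon=\int d^4x\,d^4\theta\,K+\left[\int d^4x\,d^2\theta\left(\tfrac12\varepsilon_{ij}M^{ij}+\Lambda^{b_0}\frac{\mathrm{Pf}(\varepsilon'+J')}{\mathrm{Pf}\,A}\right)+\text{h.c.}\right]+\cdots,\tag{3.2}
$$
with all fields evaluated at $X=0$. The dots stand for terms of total order $k\ge2$ in $\Lambda^{b_0}$ and $\bar\Lambda^{b_0}$.

These omitted terms have more derivatives. To see this, assign weight 0 to $M$, weight 1 to $D$ and $\bar D$, weight 2 to $Y$ and $d^2\theta$, and weight $-2n$ to $\Lambda^{b_0}$, with equal weights for conjugates. At $\varepsilon=0$ every term of the Lagrangian has weight 4. A term of order $k$, written as a $d^2\theta$ integral, therefore contains $2+2nk$ spinor derivatives. For $n\ge1$ the $k=1$ terms are the complete leading correction, and setting $\varepsilon=0$ in (3.2) gives (1.4).

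As a check, let $\varepsilon'$ in (3.2) be a mass $m$ for the last flavor. Then $\mathrm{Pf}(\varepsilon'+J')=m\,\mathrm{Pf}\,\hat J'+\mathrm{Pf}\,J'$, where $\hat J'$ omits that flavor. The term with fewer derivatives is (1.4) for $n_f-1$ flavors, with the standard matching $\hat\Lambda^{b_0+1}=m\Lambda^{b_0}$.

### 3.2 The global form

In a first-order correction we may use the sigma model equations of motion, as in [1]. They read
$$
0=-\tfrac14\bar D^2\,\partial_sK=\partial_s\Phi^I\,J_I.\tag{3.3}
$$
So on shell the chiral field $J$ is conormal to $\mathcal M$, which here means $JM=0$. Using (3.3) to eliminate $\bar D^2\bar\phi$ gives
$$
J_I=-\tfrac14\,\nabla_{\bar s}\nabla_{\bar t}(\partial_IK)\;\bar D\bar\phi^{\bar s}\!\cdot\bar D\bar\phi^{\bar t}.\tag{3.4}
$$

A conormal $J$ lies in $\wedge^2\ker M$, and $\ker M$ has dimension $2p$. The forms $J^{\wedge p}$ and $\star M^{\wedge n_c}$, where $\star$ denotes contraction with the flavor epsilon tensor, thus lie on the same line. We can therefore define $P(J)$ by
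$$
\Lambda^{b_0}\,\frac{J^{\wedge p}}{p!}=P(J)\,\frac{\star M^{\wedge n_c}}{n_c!}.\tag{3.5}
$$
This is a flavor-invariant holomorphic function on the whole conormal bundle. One component of (3.5) shows that it equals $P(A,J')$. So (1.4) is a globally defined chiral operator of the form (1.1), of degree $p$.

To compare with earlier work, take $K=\frac12M^{ij}\bar M_{ij}=:(M\bar M)$. Then $J'=-\frac14\bar D^2\bar C$ with $\bar C=-\bar R^T\bar A^{-1}\bar R$. At $R=0$ this is
$$
J'_{uv}=\tfrac12(\bar A^{-1})^{ab}\,\bar D\bar R_{au}\!\cdot\bar D\bar R_{bv}.
$$
Any point of $\mathcal M$ can be brought to $R=0$ by an $\mathrm{SU}(2n_f)$ rotation. Let $\mu_1,\dots,\mu_{n_c}$ be the non-zero skew eigenvalues of $M$, and let $\bar M^+$ be the Moore–Penrose inverse of $\bar M$. The covariant form of the chiral term in (1.4) is then
$$
\delta S=\frac{\Lambda^{b_0}}{2^{n_f+p}\,n_c!\,p!}\int d^4x\,d^2\theta\;\frac{\epsilon^{i_1j_1\cdots i_{n_f}j_{n_f}}}{|\mu_1\cdots\mu_{n_c}|^2}\prod_{r\le n_c}\bar M_{i_rj_r}\prod_{r>n_c}\Big((\bar M^+)^{k\ell}\,\bar D\bar M_{i_rk}\!\cdot\bar D\bar M_{j_r\ell}\Big).\tag{3.6}
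$$

For $\mathrm{SU}(2)=\mathrm{Sp}(1)$ we have $\bar M^+=-M/(M\bar M)$, and (3.6) becomes
$$
\delta S=\frac{(-1)^{n_f-1}}{2^{2n_f-1}(n_f-1)!}\int d^4x\,d^2\theta\;\frac{\Lambda^{6-n_f}}{(M\bar M)^{n_f}}\,\epsilon^{i_1j_1\cdots i_{n_f}j_{n_f}}\,\bar M_{i_1j_1}\prod_{r=2}^{n_f}\Big(M^{k\ell}\,\bar D\bar M_{i_rk}\!\cdot\bar D\bar M_{j_r\ell}\Big).\tag{3.7}
$$
This is the operator of [1], with a non-zero coefficient for every $n_f$.

For $n_c>1$, (3.6) agrees up to normalization with the completion proposed in [5] when all the $|\mu_a|$ are equal, but differs from it elsewhere. Flavor rotations cannot change the ratios $|\mu_a/\mu_b|$, so they do not determine the dependence on them.

### 3.3 Absence of multi-instanton terms

No flavor-invariant operator (1.1) of the $\mathrm{Sp}(n_c)$ theory can carry $\Lambda^{kb_0}$ with $k\ge2$. To show this, treat $\Lambda^{b_0}$ as a spurion for two symmetries.

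Under the R-symmetry that leaves $M$ neutral, $\Lambda^{b_0}$ has charge $-2n$ and $\bar D$ has charge 1. So the degree must be $q=kn+1$.

The phase rotation of the last $2p$ quarks fixes the points with $R=0$. It gives $\Lambda^{b_0}$ charge $2p$, and each $\bar D\bar\phi$ charge $0$ or $-1$. So the operator vanishes at these points, and hence everywhere, unless $q\ge kp$. The two conditions are compatible only for $k\le1$.

## 4. Classification of F-terms

We now treat both gauge groups. Following [1], call a chiral operator $\mathcal O$ of the form (1.1) trivial if $\mathcal O=\bar D_{\dot\alpha}\xi^{\dot\alpha}$ on shell, for a globally defined spinor $\xi$ built from $\phi$, $\bar\phi$ and $\bar D\bar\phi$. This includes the D-terms.

Let $\mathcal B_q$ be the space of chiral operators of degree $q$ modulo trivial ones. Let $T$ and $N=E/T$ be the tangent and normal bundles of $\mathcal M$. We will show that $\mathcal B_q=0$ for $0<q<p$, and that
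$$
\mathcal B_p\;\cong\;H^p(\mathcal M,\wedge^pT)\;\cong\;\frac{H^0(\mathcal M,S^pN)}{\text{image of }H^0(\mathcal M,S^pE)}\;\cong\;\mathscr O(\Sigma).\tag{4.1}
$$
Here $\mathscr O$ denotes holomorphic functions. A section of $S^pN$ is a holomorphic function $P$ on the conormal bundle, of degree $p$ on each fiber, and the corresponding operator is $P(J)$.

### 4.1 Reduction to Dolbeault cohomology

We first show that $\mathcal B_q$ embeds in $H^q(\mathcal M,\wedge^qT)$. This needs an argument because, as noted in [1], the two equivalence relations are defined differently.

Use the B-model variables [14]
$$
\eta^{\bar s}=\bar D_1\bar\phi^{\bar s},\qquad \vartheta_s=\bar D_2\,\partial_sK=g_{s\bar t}\,\bar D_2\bar\phi^{\bar t}.
$$
On shell both are annihilated by $\bar D_1$. If we identify them with $d\bar\phi^{\bar s}$ and $\partial/\partial\phi^s$, then $\bar D_1=\bar\partial$. A chiral operator of degree $q$ becomes a closed $(0,q)$-form with values in $\wedge^qT$.

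Suppose such an operator is exact, $\mathcal O=\bar D_1\zeta$. Averaging over the $\mathrm{SU}(2)$ that acts on dotted indices leaves $\mathcal O$ unchanged and turns the right side into $\bar D_{\dot\alpha}\xi^{\dot\alpha}$. So $\mathcal O$ is trivial.

For the converse, let $L$ be the generator of this $\mathrm{SU}(2)$ that turns the index 2 into 1. Since $K$ is globally defined,
$$
L=g_{s\bar t}\,\eta^{\bar t}\frac{\partial}{\partial\vartheta_s}=\{\bar\partial,\iota\},\qquad \iota:=\partial_sK\,\frac{\partial}{\partial\vartheta_s}.
$$
Suppose $\mathcal O=\bar D_1\xi_2-\bar D_2\xi_1$. The condition $\bar D_2\mathcal O=0$ says that $\sigma=\bar D_2\xi_2$ is $\bar\partial$-closed. Also $L\sigma=\bar D_1\xi_2+\bar D_2\xi_1$. Therefore
$$
\mathcal O=2\bar D_1\xi_2-L\sigma=\bar\partial\,(2\xi_2-\iota\sigma),
$$
so $\mathcal O$ is exact.

### 4.2 Quark configurations above $\Sigma$

Let $V$ be the space of quark vevs, $G$ the complexified gauge group, and $\mathfrak g$ its Lie algebra. Let $Z\subset V$ be the preimage of $\Sigma$. Off $Z$ the gauge group is completely broken, and $\pi:V\setminus Z\to\mathcal M$ is a principal $G$-bundle. We need four facts about $Z$.

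Let $e=uw$ denote a rank one element of $\mathfrak g$, with $u$ a column and $w$ a row. For $\mathrm{Sp}(n_c)$ we have $w\propto u^T\Omega$, where $\Omega$ is the symplectic form. For $\mathrm{SU}(n_c)$ we have $wu=0$. The lines $\mathcal L=\mathbb Ce$ are parametrized by a homogeneous space $\mathbb F$. It is $\mathbb P^{2n_c-1}$ in the first case, and a hypersurface of degree $(1,1)$ in $\mathbb P^{n_c-1}\times\mathbb P^{n_c-1}$ in the second. Define
$$
\tilde Z=\{([e],v)\in\mathbb F\times V:\ ev=0\}.
$$

**(i)** *The image of $\tilde Z$ in $V$ is $Z$.*

For $\mathrm{Sp}(n_c)$, both sets consist of the quark matrices $Q$ of rank less than $2n_c$.

For $\mathrm{SU}(n_c)$, $ev=0$ means $wQ=0$ and $\tilde Qu=0$. Then the baryons vanish, and $M=\tilde QQ$ factors through $\ker w/\mathbb Cu$, so its rank is at most $n_c-2$. Conversely, on $Z$ there are non-zero $w$ and $u$ with $wQ=\tilde Qu=0$. If either is not unique up to scale, we can arrange $wu=0$. If both are unique, the condition $\operatorname{rank}M\le n_c-2$ forces $wu=0$.

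**(ii)** *$\tilde Z$ is smooth, with $\dim\tilde Z=\dim V-(2p+1)$ and canonical bundle $K_{\tilde Z}=\mathcal L^{-p}$.*

Indeed, $\tilde Z$ is the kernel of a surjection of bundles $V\to\mathcal Q$ over $\mathbb F$, so $K_{\tilde Z}=K_{\mathbb F}\otimes\det\mathcal Q$. Both claims follow from this table.

| | $\dim\mathbb F$ | $\mathcal Q$ | $K_{\mathbb F}$ | $\mathcal L$ |
|---|---|---|---|---|
| $\mathrm{Sp}$ | $2n_c-1$ | $\mathscr O(1)^{2n_f}$ | $\mathscr O(-2n_c)$ | $\mathscr O(-2)$ |
| $\mathrm{SU}$ | $2n_c-3$ | $\mathscr O(1,0)^{n_f}\oplus\mathscr O(0,1)^{n_f}$ | $\mathscr O(1-n_c,1-n_c)$ | $\mathscr O(-1,-1)$ |

Let $Z_1\subset Z$ be the open set where $Q$ (and $\tilde Q$) has rank exactly one less than maximal, and let $Z_2=Z\setminus Z_1$. On $Z_1$ the line $\mathbb Ce$ is the whole stabilizer of $v$ in $\mathfrak g$, and $\tilde Z\to Z$ is an isomorphism there.

The preimage of $Z_2$ in $\tilde Z$ is the locus where a $(2n_c-1)\times2n_f$ matrix, or one of two $(n_c-1)\times n_f$ matrices, drops rank. Its codimension is $2p+2$ or $p+1$ respectively, so at least 2. Hence $Z$ has codimension $2p+1$ in $V$, and $Z_2$ has codimension at least $2p+3$.

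**(iii)** *Near $Z_1$, the gauge variation of $v$ provides defining equations for $Z_1$.*

Fix $v_0\in Z_1$ with stabilizer $e_0=uw$. Choose splittings $\mathfrak g=\mathbb Ce_0\oplus\mathfrak g'$ and $V=\mathfrak g'v_0\oplus V''$. For $v$ near $v_0$ there is a unique $e(v)\in e_0+\mathfrak g'$ such that
$$
f(v):=e(v)\,v\in V''.
$$
The precise claim is that the components of $f$ generate the ideal of $Z_1$.

They vanish on $Z_1$, where $e(v)$ spans $\mathcal L$. Now suppose $df(\delta v)=0$ at $v_0$, that is,
$$
\delta e\,v_0+e_0\,\delta v=0.
$$
Then $\delta e$ maps $\operatorname{im}Q=\ker w$ into $\mathbb Cu$, so $\delta e=u\,\delta w+\delta u\,w$. An element of $\mathfrak g$ of this form is tangent to the cone over $\mathbb F$. Hence $(\delta e,\delta v)$ is tangent to $\tilde Z$, and $\delta v$ is tangent to $Z_1$. The components of $df$ therefore span the conormal space of $Z_1$, which proves the claim.

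**(iv)** *The $G$-invariant functions on $\tilde Z$ are the functions on $\Sigma$.*

An invariant function is determined by its restriction to one fiber, $\ker e\subset V$. The Cartan generator of the $\mathrm{SL}(2)$ containing $e$ preserves $[e]$, and acts on this fiber with weights 0 and 1. So the function depends only on the quarks of weight 0. These are the quarks of the commuting subgroup $\mathrm{Sp}(n_c-1)$ or $\mathrm{GL}(n_c-2)$, under which the function is invariant. By the first fundamental theorem of invariant theory it is a function of $M$. Conversely, functions on $\Sigma$ pull back injectively, by (i).

### 4.3 Cohomology of polyvector fields

We now show that
$$
H^q(\mathcal M,\wedge^rT)=0\quad\text{for } q>0,\ q+r<2p,\qquad\qquad H^p(\mathcal M,\wedge^pT)\cong\mathscr O(\Sigma).\tag{4.2}
$$
We first work with algebraic sheaves and use two standard properties of local cohomology on a smooth variety [15].

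- If a closed subvariety $Z$ has codimension at least $c$, then $H^i_Z(\mathscr O)=0$ for $i<c$, both locally and globally.
- If $Z$ is smooth of codimension $c$, the subsheaf of $\mathcal H^c_Z(\mathscr O)$ annihilated by the ideal of $Z$ is the determinant of the normal bundle. Its sections are the polar parts $h/(x_1\cdots x_c)$, where the $x_i$ are normal coordinates.

Since $V$ is affine, $H^i(V\setminus Z,\mathscr O)=H^{i+1}_Z(V,\mathscr O)$ for $i>0$. Removing $Z_2$ does not affect $H^{2p+1}_Z$, because $Z_2$ has codimension at least $2p+3$. Thus
$$
H^i(V\setminus Z,\mathscr O)=0\quad(0<i<2p),\qquad H^{2p}(V\setminus Z,\mathscr O)=H^0(Z_1,\mathcal H),\tag{4.3}
$$
where $\mathcal H=\mathcal H^{2p+1}_{Z_1}(\mathscr O)$.

Because $G$ is reductive, $H^q(\mathcal M,\wedge^rT)$ is the invariant part of $H^q(V\setminus Z,\pi^*\wedge^rT)$. The exact sequence $0\to\mathfrak g\to V\to\pi^*T\to0$ gives a resolution by trivial bundles,
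$$
0\to S^r\mathfrak g\xrightarrow{\;d\;}S^{r-1}\mathfrak g\otimes V\to\cdots\to\wedge^rV\to\pi^*\wedge^rT\to0.\tag{4.4}
$$
Here $d\sigma=\sum_a(\partial\sigma/\partial\xi_a)\otimes\xi_av$, for a basis $\xi_a$ of $\mathfrak g$.

In the spectral sequence of (4.4), the term containing $S^k\mathfrak g$ contributes to $H^q$ through $H^{q+k}(V\setminus Z,\mathscr O)$, with $0\le k\le r$. If $q>0$ and $q+r<2p$, all these groups vanish by (4.3). This is the first half of (4.2).

For $q=r=p$, only $k=p$ contributes. No differential enters this term, and all outgoing differentials after the first land in groups that vanish by (4.3). Therefore
$$
H^p(V\setminus Z,\pi^*\wedge^pT)=H^0\Big(Z_1,\ \ker\big(d:S^p\mathfrak g\otimes\mathcal H\to S^{p-1}\mathfrak g\otimes V\otimes\mathcal H\big)\Big).
$$

We compute the kernel in the local frame $(e(v),\mathfrak g')$ of (iii). The components of $d\sigma=0$ along $\mathfrak g'v$ say that $\sigma=e(v)^p\,h$, with $h$ a section of $\mathcal H$. The components along $V''$ say that $fh=0$. By (iii), $h$ is then a section of the determinant of the normal bundle of $Z_1$, which is $K_{Z_1}$.

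The kernel is thus $\mathcal L^p\otimes K_{Z_1}$, and by (ii) this line bundle is $G$-equivariantly trivial. Functions on $Z_1$ extend to $\tilde Z$, since the complement has codimension at least 2. Taking invariants and using (iv) gives the second half of (4.2). We write $\omega_0$ for the class corresponding to the constant function 1.

Dolbeault cohomology requires analytic sheaves. The two properties of local cohomology also hold in that setting, the first by [16] and the second by Laurent expansion. So the calculation on $V\setminus Z$ is unchanged. Averaging Čech cochains over the compact gauge group embeds the cohomology of $\mathcal M$ in the invariant cohomology of $V\setminus Z$. This gives the vanishing statement and an injection into $\mathscr O(\Sigma)$. The injection is onto, because we can multiply $\omega_0$ by any holomorphic function on $E$.

All these identifications respect the non-abelian flavor group. Each orbit of its complexification in $\Sigma$ has the origin in its closure, so invariant functions on $\Sigma$ are constant. Hence the flavor-invariant classes are exactly the multiples of $\omega_0$.

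### 4.4 Every class has the form $P(J)$

Consider the Koszul resolution
$$
0\to\wedge^pT\to\wedge^{p-1}T\otimes E\to\cdots\to S^pE\to S^pN\to0.\tag{4.5}
$$
By (4.2), $H^k(\wedge^kT)=0$ for $0<k<p$, and $H^{k+1}(\wedge^kT)=0$ for $0\le k<p$. Split (4.5) into short exact sequences. The composite connecting map
$$
\delta:H^0(S^pN)\to H^p(\wedge^pT)
$$
is then onto, and its kernel is the image of $H^0(S^pE)$.

It remains to identify $\delta P$ with the class of $P(J)$. Write sections of the terms of (4.5) as polynomials in $\vartheta_s$ and in commuting variables $j_I$. The Koszul differential is
$$
\kappa=j_I\,\partial_s\Phi^I\,\frac{\partial}{\partial\vartheta_s}.
$$
Put $\Theta_I=\bar D_2\,\partial_IK$. Then $\partial_s\Phi^I\,\Theta_I=\vartheta_s$, and $J$ is a non-zero numerical multiple of $\bar\partial\Theta$. The combination
$$
\hat\jmath=j-(\bar\partial+\kappa)\Theta
$$
is annihilated by $\bar\partial+\kappa$. It is also conormal, since $\partial_s\Phi^I\,\hat\jmath_I=0$.

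Hence $P(\hat\jmath)$ is defined and is annihilated by $\bar\partial+\kappa$. Its component of form degree 0 is a smooth lift of $P$ to $S^pE$. Its component of form degree $p$ is $P(-\bar\partial\Theta)$. The intermediate components are the successive lifts that define $\delta$. So the class of $P(J)$ is a fixed non-zero multiple of $\delta P$. In particular, it does not depend on $K$.

Each $P(J)$ is a chiral operator of the form (1.1), so the embedding of section 4.1 is onto in degree $p$. This completes the derivation of (4.1), and of (B).

For $\mathrm{Sp}(n_c)$, the operator (1.4) is a generator. A section of $S^pE$ pulls back to $V\setminus Z$ and extends over $V$, so it is bounded near the origin. The function (3.5) instead grows as $t^{-n_c}$ under $M\to tM$ at fixed $J$. Its class is therefore non-zero, and since it is flavor-invariant it is a multiple of $\omega_0$.

As a check, take $p=1$. Then (4.1) gives the first-order deformations of the hypersurface $\mathrm{Pf}\,M=0$ or $\det M=B\tilde B$. These are functions modulo the partial derivatives of the constraint, and those derivatives do define $\Sigma$.

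## 5. Higher-derivative F-terms in SU($n_c$) superQCD

By (B), the flavor-invariant F-term of degree $p$ is determined by one number. We now show that this number can be found without knowing the baryon dependence of the superpotential. We take $K$ invariant under the flavor symmetry and baryon number.

### 5.1 The mesonic locus

Baryon number makes $B=\tilde B=0$ a consistent truncation. On it the superpotential is [3]
$$
W=-n\,(\det M/\Lambda^{b_0})^{1/n},
$$
or the deformed constraint if $n=0$. The corresponding part of $\mathcal M$ is the locus $\mathcal M_0$ where $\operatorname{rank}M=n_c-1$.

Let $A$ now be the upper left block of $M$ of size $n_c-1$, and $X$ its $p\times p$ Schur complement. Then $\det M=\det A\,\det X$. Sections 2 and 3.1 apply with determinants in place of Pfaffians and with $\langle Y,X\rangle=\sum Y_{uv}X_{uv}$. They give the F-term on $\mathcal M_0$ associated with
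$$
P=\Lambda^{b_0}\,\frac{\det Y}{\det A}.\tag{5.1}
$$
Call its Dolbeault class $\tau$.

Along $\mathcal M_0$, the tangent bundle of $\mathcal M$ splits holomorphically according to baryon number. Setting the baryon superfields to zero therefore defines a map
$$
\rho:H^p(\mathcal M,\wedge^pT)\to H^p(\mathcal M_0,\wedge^pT\mathcal M_0).
$$
Result (C) states that there is a unique flavor-invariant class $\omega$ with $\rho(\omega)=\tau$, and that $\omega\neq0$.

By section 4.4, $\omega_0$ is represented by some $P_0(J)$, and by averaging we can take $P_0$ flavor-invariant. Restrict $P_0$ to $M=\mathrm{diag}(A,0)$ and to mesonic conormal vectors $Y$. It becomes an $\mathrm{SL}(p)\times\mathrm{SL}(p)$-invariant polynomial of degree $p$ in $Y$, hence a multiple of $\det Y$. Since $\mathrm{SL}(n_f)\times\mathrm{SL}(n_f)$ acts transitively on $\mathcal M_0$, it follows that
$$
\rho(\omega_0)=c\,\tau\tag{5.2}
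$$
for a constant $c$. We must show that neither $\tau$ nor $c$ vanishes.

### 5.2 Reduction to SU(2)

Let $\mathcal M_*\subset\mathcal M$ be the open set where the upper left block $A'$ of $M$, of size $n_c-2$, is invertible. On it we can choose the gauge
$$
Q=\begin{pmatrix}1&x\\0&q\end{pmatrix},\qquad \tilde Q=\begin{pmatrix}A'&0\\ \tilde x&\tilde q\end{pmatrix}.
$$
This leaves an $\mathrm{SL}(2)$ acting on $p+1$ flavors $q,\tilde q$. So $\mathcal M_*$ is a product. One factor is the open part of $\Sigma$ with coordinates $y=(A',x,\tilde x)$. The other is the space $\mathcal M$ of an $\mathrm{SU}(2)$ theory with the same $p$, whose mesons are $M'=\tilde qq$.

Let $\omega'$ be the class on $\mathcal M_*$ of the $\mathrm{SU}(2)$ operator (3.7) for these $p+1$ flavors, with the instanton factor replaced by
$$
\Lambda^{b_0}/\det A'.\tag{5.3}
$$
Label the flavors $0,\dots,p$, and order the doublets so that Pfaffians reduce to determinants when the baryons vanish.

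We have $\det A=M'_{00}\det A'$, and $X$ is the Schur complement of $M'_{00}$ in $M'$. The classes do not depend on $K$, so we may compare them using a product Kähler metric. This gives
$$
\rho(\omega')=\tau\quad\text{on }\mathcal M_0\cap\mathcal M_*.\tag{5.4}
$$

### 5.3 A non-vanishing period

Fix $y$. On the mesonic locus $M'$ has rank one, and we parametrize it as
$$
M'_{ij}=a_iz_j,\qquad z_0=1,\qquad a\in\mathbb C^{p+1}\setminus\{0\}.
$$
Given a closed form of the type we are considering, take its coefficient of $\partial_{z_1}\wedge\cdots\wedge\partial_{z_p}$ and restrict it to $z_1=\cdots=z_p=0$. The result is a $(0,p)$-form $\alpha$ on $\mathbb C^{p+1}\setminus\{0\}$. By Stokes' theorem,
$$
\Pi_y=\int_{|a|=1}da_0\wedge\cdots\wedge da_p\wedge\alpha
$$
depends only on the Dolbeault class.

We evaluate this on $\tau$ using the Kähler potential $\operatorname{tr}M'^\dagger M'$. At $a=(\mu,0,\dots,0)$,
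$$
Y_{uv}=-\frac{1}{2\bar\mu}\,\bar D\bar M'_{u0}\!\cdot\bar D\bar M'_{0v}.
$$
The restriction sets $d\bar M'_{0v}=0$, and $\partial/\partial M'_{0v}=\mu^{-1}\partial_{z_v}$. So $Y_{uv}$ becomes a non-zero multiple of $d\bar a_u\,\partial_{z_v}/|\mu|^2$. Both factors anticommute, so the $p!$ terms of $\det Y$ are equal. Thus at this point $\alpha$ is a non-zero multiple of $\bar\mu\,d\bar a_1\cdots d\bar a_p/|\mu|^{2p+2}$.

By $\mathrm{SU}(p+1)$ invariance,
$$
\alpha\;\propto\;\frac{\Lambda^{b_0}}{\det A'}\;\frac{\sum_k(-1)^k\,\bar a_k\,d\bar a_0\cdots\widehat{d\bar a_k}\cdots d\bar a_p}{|a|^{2p+2}}.
$$
This is the Bochner–Martinelli kernel, whose period is non-zero. So $\Pi_y(\tau)\ne0$ for every $y$.

Finally, $\omega'$ is an algebraic class, and algebraic cohomology commutes with inverting $\det A'$. By (4.2), therefore, $\omega'=g(y)\,\omega_0$ on $\mathcal M_*$ for some function $g$. Apply $\rho$, use (5.2) and (5.4), and take periods. This gives $g(y)\,c=1$.

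Hence $c\neq0$, and $\omega=\omega_0/c$ is the unique flavor-invariant class with $\rho(\omega)=\tau$. This establishes (C).

The argument also identifies $\omega$. On $\mathcal M_*$ it is the class of the $\mathrm{SU}(2)$ operator with the scale (5.3), including the dependence on the baryons. This determines $\omega$, because $\Sigma$ is irreducible and restriction to $\mathcal M_*$ is therefore injective. Section 4 guarantees a smooth representative on all of $\mathcal M$. That includes the baryonic vacua with $M=0$, which for $n_c>2$ lie in no such open set.

## 6. The monopole operator in three dimensions

Three-dimensional $N=2$ $\mathrm{SU}(2)$ superQCD with $n_f=p+1\ge2$ flavors has the superpotential [17]
$$
W=-p\,(U\,\mathrm{Pf}\,M)^{1/p},
$$
where $U$ is the monopole operator. It was shown in [2] to reproduce the Higgs branch constraints. We can now also find what becomes of $U$ on that branch.

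The regular form of this superpotential needs one more auxiliary field $\zeta$:
$$
W'=\zeta\,\frac{\mathrm{Pf}\,Y}{\mathrm{Pf}\,A}-\zeta U-\langle Y,X\rangle.
$$
The $\zeta$ and $Y$ equations are $U=\mathrm{Pf}\,Y/\mathrm{Pf}\,A$ and $X=-\zeta U\,Y^{-1}$. They imply $(\zeta U)^p=U\,\mathrm{Pf}\,M$ and $W'=-p\,\zeta U=W$.

The $X$ and $U$ equations are
$$
Y=-\tfrac14\bar D^2\,\partial_XK,\qquad \zeta=-\tfrac14\bar D^2\,\partial_UK.
$$
There is an R-symmetry that rotates $U$ and fixes $M$, so $\partial_UK$ vanishes at $U=0$. To leading order in derivatives, then, $Y=J'$ and $\zeta=0$. The analog of the F-term (1.4) is proportional to $\zeta$ and so is absent. Instead we find
$$
U=\frac{\mathrm{Pf}\,J'}{\mathrm{Pf}\,A}+\text{higher derivatives}.
$$

Thus $U$ vanishes in the Higgs branch vacua, but it is not a trivial operator there. It is represented by the generator of (4.1). For the four-dimensional theory on a circle the superpotential has an extra term $\Lambda^{b_0}U$ [17]. This shifts $\zeta$ to $\Lambda^{b_0}$ and restores (1.4).
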